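\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\oH}{\overline H}
\newcommand{\oQ}{\overline Q}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title[Periodic approximations at the square-root rate]{Periodic approximations of the effective Hamiltonian at the square-root rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L$-periodic approximation, due to Cardaliaguet and Souganidis, of the effective Hamiltonian of a convex, possibly degenerate viscous Hamilton--Jacobi equation. In media with finite range of dependence we prove almost sure convergence for boundary layers of any width between a constant and $o(L)$. For widths up to $L^{1/2}$ the error outside the flat spot is at most $L^{-1/2+o(1)}$. This bound is uniform up to the flat spot for first-order equations and for uniformly convex Hamiltonians, and its exponent is attained in dimension one. We also show that no choice of vanishing layers works for all ergodic media.
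\end{abstract}
\maketitle

\section{Introduction}

We determine how thin the boundary layer can be, and how small the error is, when the effective Hamiltonian of a random Hamilton--Jacobi equation is computed from a periodized sample of a medium with finite range of dependence.

We first recall what is known. The equations, called viscous HJB equations below, are
$$
u^\ep_t-\ep\tr\big(A(\tfrac x\ep,\omega)D^2u^\ep\big)+H(Du^\ep,\tfrac x\ep,\omega)=0,
$$
where $A\ge0$ may degenerate and $H$ is convex in the gradient and grows like $|p|^\gamma$. In stationary ergodic media they homogenize to $u_t+\oH(Du)=0$. This is due to Souganidis \cite{S} and Rezakhanlou and Tarver \cite{RT} when $A\equiv0$, and to Lions and Souganidis \cite{LS} and Kosygina, Rezakhanlou and Varadhan \cite{KRV} in the viscous case; see also Armstrong and Tran \cite{AT2}. Algebraic rates were found by Armstrong, Cardaliaguet and Souganidis \cite{ACS} and Armstrong and Cardaliaguet \cite{AC}. They assume finite range of dependence and that $H(\cdot,x,\omega)$ is always minimal at $0$, which excludes a random drift. Approximation schemes for first-order equations are studied in \cite{Ha}, and periodic approximations of elliptic equations in \cite{BP,FN}.

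The closest work is that of Cardaliaguet and Souganidis \cite{CS}. They keep the medium in a cube of side $(1-2\eta)L$, replace it by a small Hamiltonian in a surrounding layer, and extend periodically. For fixed $\eta$, the resulting ergodic constant $\oH_L$ satisfies almost surely \cite[Theorem 2.1]{CS}
\begin{equation}\label{old}
\limsup_{L\to\infty}\oH_L(p)\le\oH(p)\le\liminf_{L\to\infty}\oH_L(p)+C(1+|p|^\gamma)\eta .
\end{equation}
If the approximate correctors converge at a rate $\delta^{a}$ with $a<1$, a suitable $\eta=\eta_L$ gives the error $L^{-a/(4a+4)}$ \cite[Theorem 3.1]{CS}. This exponent is always below $1/8$. With the rate of \cite[Theorem 2]{AC} and $\gamma=2$, it is below $1/80$. We know of no better estimate in the literature.

Our results are as follows. Assume finite range of dependence, but no condition on the minimum of $H$ and no rate of homogenization. Then $\oH_L\to\oH$ almost surely whenever $\eta_L\to0$ and $\eta_LL$ is at least the range of dependence. Moreover, with $\mu_*=\min\oH$ and with overwhelming probability,
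\begin{equation}\label{new}
\big|\max\{\oH_L(p),\mu_*\}-\oH(p)\big|\le L^{-1/2+o(1)}+C\eta .
\end{equation}
If $A\equiv 0$, or if $H$ is locally uniformly convex, this holds uniformly for bounded $p$. In general it holds away from the flat spot $\{\oH=\mu_*\}$, and uniformly with $1/3$ in place of $1/2$. The maximum with $\mu_*$ is needed because on the flat spot the convergence from below can be arbitrarily slow, a phenomenon found in \cite{ACS}. The term $C\eta$ is sharp, and so is the exponent $1/2$ when $d=1$. Finally, for any prescribed $\eta_L\to0$ there is an ergodic medium in which $\oH_L$ does not converge to $\oH$. So the error term in \eqref{old} cannot be removed by ergodicity alone.

Two questions remain open here. We do not know whether $1/3$ can be replaced by $1/2$ near the flat spot for every convex viscous equation. We also do not claim that $1/2$ is optimal when $d\ge2$. It corresponds to the square-root bounds of Kesten \cite{Ke}, Talagrand \cite{Ta} and Alexander \cite{Al} in first-passage percolation, which have been improved by a power in rotationally invariant models \cite{BSS,AB}.

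The proof does not use a rate for the approximate correctors. We show that if some random subsolutions have slope $p$ on average, then a typical sample carries an approximate subsolution uniformly close to $p\cdot x$. Applying this to the random medium gives one half of \eqref{new}, and applying it to the periodized medium gives the other. The main tool is a transport inequality for finitely dependent fields. It is in the spirit of Talagrand's convex distance inequality \cite{Ta}, and is proved by iterating Marton's sequential coupling \cite{Ma} over many scales.

\subsection*{Organization of the paper}
Section \ref{s2} contains the hypotheses and the results. In Section \ref{s3} we derive the error estimate from the existence of flat subsolutions. These are constructed in Section \ref{s4}, using the transport inequality proved in Section \ref{s5}. Section \ref{s6} contains the examples.

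\subsection*{Notation and conventions}
We write $B_r$ for the ball of radius $r$ centered at $0$, $Q_R(z)=z+(-R/2,R/2)^d$ and $Q_R=Q_R(0)$. In $\Z^d$, distances and diameters refer to the sup norm. The function $\varrho_h$ is a standard mollifier supported in $B_h$. We set
$$
\lambda(R)=\sqrt{\log R\,\log\log R},\qquad\text{so that }\ e^{C\lambda(R)}=R^{o(1)} .
$$
Constants $C,c>0$ may change from line to line. They depend only on $d$ and on the quantities $\gamma,C_1,C_2,C_3,c_0,r_0,K$ introduced below. Differential inequalities are meant in the viscosity sense \cite{CIL}.

\subsection*{The probability setting}
The space $(\Omega,\mathcal F,\P)$ carries an ergodic, measure-preserving action $(\tau_y)_{y\in\R^d}$. The coefficients are jointly measurable and stationary, that is, replacing $\omega$ by $\tau_y\omega$ translates them by $y$. The medium has \emph{range of dependence} $r_0\ge1$ if the restrictions of $(A,H)$ to any two Borel sets at distance at least $r_0$ are independent.

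\subsection*{The cut-off}
For $\eta\in(0,1/4)$ we fix a smooth $\Z^d$-periodic $\zeta:\R^d\to[0,1]$ with
$$
\zeta=0\ \text{in } Q_{1-2\eta},\qquad \zeta=1\ \text{in }\oQ_1\setminus Q_{1-\eta},\qquad \eta|D\zeta|+\eta^2|D^2\zeta|\le c_0,
$$
and we put $\zeta_L=\zeta(\cdot/L)$.

\section{Approximations for viscous HJB equations}\label{s2}

\subsection*{The hypotheses}
There are $\gamma>1$ and $C_1\ge1$ such that, for every $\omega$, the Hamiltonian is convex in $p$ and
\begin{equation}\label{hyp}
\begin{gathered}
C_1^{-1}|p|^\gamma-C_1\le H(p,x,\omega)\le C_1(|p|^\gamma+1),\\
|H(p,x,\omega)-H(p,y,\omega)|\le C_1(1+|p|^\gamma)|x-y|,\\
|H(p,x,\omega)-H(q,x,\omega)|\le C_1(1+|p|+|q|)^{\gamma-1}|p-q|,\\
A=\Sigma\Sigma^T,\qquad |\Sigma|\le C_1,\qquad|\Sigma(x,\omega)-\Sigma(y,\omega)|\le C_1|x-y| .
\end{gathered}
\end{equation}
We abbreviate
$$
\cH[u]=\cH_\omega[u]=-\tr(A(x,\omega)D^2u)+H(Du,x,\omega),
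$$
and call $u$ a subsolution \emph{at level} $\mu$ if $\cH[u]\le\mu$. We use the following known facts; see \cite{LS}, \cite[Theorem 3.1]{AT1} and \cite[Sections 2--4]{AT2}.

\begin{itemize}
\item[(F1)] For $\delta\in(0,1)$, the equation $\delta v^\delta+\cH[p\cdot x+v^\delta]=0$ in $\R^d$ has a unique bounded solution. It is stationary, $|\delta v^\delta|\le C_1(1+|p|^\gamma)$, and $|p+Dv^\delta|\le C_2(1+|p|)$ with $C_2=C_2(d,\gamma,C_1)\ge1$.
\item[(F2)] Almost surely, $-\delta v^\delta\to\oH(p)$ locally uniformly as $\delta\to0$. The function $\oH$ is convex and obeys the bounds in the first line of \eqref{hyp}.
\item[(F3)] Almost surely, there is no subsolution in $\R^d$ at a level below $\mu_*=\min\oH$.
\end{itemize}

Take $p$ to be a minimum point of $\oH$ and let $\delta\to0$ along a subsequence in $p\cdot x+v^\delta-v^\delta(0)$. This gives, almost surely, a function $w$ with
\begin{equation}\label{floor}
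\cH[w]\le\mu_*\quad\text{and}\quad|Dw|\le C_2\quad\text{in }\R^d,
\end{equation}
where we have enlarged $C_2$ once and for all.

\subsection*{The periodic approximation}
Let $H_0(q)=C_3^{-1}|q|^\gamma-C_3$, with $C_3\ge C_1$ so large that
\begin{equation}\label{H0}
H_0(q)\le C_1^{-1}|p|^\gamma-C_1\le\oH(p)\qquad\text{whenever } |q|\le2C_2(1+|p|).
\end{equation}
For $L\in\N$ and $1/L\le\eta<1/4$, define in $\oQ_L$
$$
A_L=(1-\zeta_L)A,\qquad H_L=(1-\zeta_L)H+\zeta_LH_0,
$$
and extend these $L$-periodically. This is the periodization of \cite{CS}, apart from the factor $2$ in \eqref{H0}. We denote the corresponding operator by $\cH_L$.

Since $\eta L\ge1$, the first two derivatives of $\zeta_L$ are bounded, and hence $\sqrt{1-\zeta_L}$ is Lipschitz. So $A_L$ and $H_L$ satisfy \eqref{hyp} with a constant independent of $L$ and $\eta$. Consequently there is a unique number $\oH_L(p)=\oH_L(p,\omega)$ for which
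$$
\cH_L[p\cdot x+\chi_L]=\oH_L(p)\quad\text{in }\R^d
$$
has an $L$-periodic solution $\chi_L$. The functions $\oH_L$ are convex and locally bounded uniformly in $L$, and so they are locally Lipschitz uniformly in $L$. Given $K>0$, we fix a constant $M_0\ge C_2(1+K)$ which bounds $|p+D\chi_L|$ for all $p\in B_K$.

\subsection*{The approximation result}
Let $\kappa_0\in[0,1]$ be any number such that, for all $x$ and $\omega$,
\begin{equation}\label{k0}
q\mapsto H(q,x,\omega)-\kappa_0\,A(x,\omega)q\cdot q\quad\text{is convex in } B_{2M_0}.
\end{equation}
This is not an assumption, because $\kappa_0=0$ is always allowed. We may take $\kappa_0=1$ if $A\equiv0$. We may take $\kappa_0>0$ if $H$ is uniformly convex on bounded sets, uniformly in $(x,\omega)$.

\begin{thm}\label{main}
Assume \eqref{hyp} and range of dependence $r_0$. For each $K>0$ there is $C$ with the following property. Let $L\ge C$ and $r_0/L\le\eta<1/4$, and set
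$$
\mathcal E_L(p)=\frac{e^{C\lambda(L)}}{\sqrt{(\kappa_0+\oH(p)-\mu_*)L+L^{2/3}}}.
$$
With probability at least $1-e^{-(\log L)^2/2}$, for all $p\in B_K$,
$$
\oH(p)-\mathcal E_L(p)-C\eta\ \le\ \max\{\oH_L(p),\mu_*\}\ \le\ \oH(p)+\mathcal E_L(p).
$$
\end{thm}

In particular, the maximum may be omitted when $\oH(p)-\mu_*>\mathcal E_L(p)+C\eta$. The first consequence removes the error term from \eqref{old}.

\begin{cor}\label{as}
Under the same hypotheses, if $\eta_L\to0$ and $\eta_LL\ge r_0$, then almost surely $\oH_L\to\oH$ locally uniformly in $\R^d$.
\end{cor}

The second covers the two classes of media to which the error estimate of \cite{CS} is applied there.

\begin{cor}\label{classes}
Assume in addition that $H(0,x,\omega)\le\min\{0,H(p,x,\omega)\}$ for all $p,x,\omega$, and that $r_0/L\le\eta_L\le L^{-1/2}$. Then almost surely
$$
\sup_{B_K}|\oH_L-\oH|\le L^{-\alpha+o(1)}
$$
in each of the following cases.
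\begin{itemize}
\item[(i)] $A\equiv0$ and $\P[H(0,0,\cdot)>-t]\ge c't^\theta$ for some $c',\theta>0$ and all $t\in(0,1)$. Here $\alpha=\min\{1/2,d/\theta\}$.
\item[(ii)] $H(0,\cdot,\cdot)\equiv0$. Here $\alpha=1/2$ if $\kappa_0>0$, and $\alpha=1/3$ otherwise.
\end{itemize}
\end{cor}

The last statement shows what cannot be improved.

\begin{prop}\label{sharp}
In the following examples $A\equiv0$ and \eqref{hyp} holds.
\begin{itemize}
\item[(i)] For $d=1$ there are a medium with range of dependence $r_0=3$ and a slope $p$ with $\oH(p)>\mu_*$ such that, for $\eta=r_0/L$, the variable $\sqrt L(\oH_L(p)-\oH(p))$ converges in law to a nondegenerate Gaussian.
\item[(ii)] If $H=|p|^2$, then $\oH_L(e_1)\le\oH(e_1)-\eta$ in every dimension.
\item[(iii)] Let $d\ge2$. For every sequence $\eta_L\to0$ with $\eta_LL\ge1$, there is a stationary ergodic medium with $\oH(0)=0$ and $\limsup_{L\to\infty}\oH_L(0)\ge1/4$ almost surely.
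\end{itemize}
\end{prop}

\section{The error estimate}\label{s3}

Throughout this section and the next, $p\in B_K$, $C_2(1+|p|)\le M\le M_0$, and $R\ge C$. A pair $(\mu,\kappa)$ is \emph{admissible} at scale $R$ if
$$
\mu_*\le\mu\le\sup_{B_K}\oH+1,\qquad R^{-1/2}\le\kappa\le\min\{1,\kappa_0+\mu-\mu_*\}.
$$

\subsection*{Flat subsolutions}
A function $v\in C^2(\oQ_R(z))$ is a \emph{$(\mu,\ep)$-flat subsolution} in $Q_R(z)$ if
$$
|Dv|\le2M,\qquad\cH[v]<\mu+\ep,\qquad|v-p\cdot x|\le\ep R\qquad\text{in }\oQ_R(z).
$$
Its existence is an open condition on the coefficients, and so defines an event. For an open set $O$, let
$$
f_O(x,y)=\sup\big\{u(y)-u(x):\ u\text{ is $M$-Lipschitz in }\R^d,\ \cH[u]\le\mu\text{ in }O\cap Q_{2R}\big\}.
$$
By stability of viscosity subsolutions, $f_O(x,y)$ is an upper semicontinuous function of the restriction of $(A,H)$ to $O\cap Q_{2R}$. By \eqref{floor}, $|f_O(x,y)|\le M|x-y|$ almost surely when $\mu\ge\mu_*$.

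Both halves of Theorem \ref{main} come from the next result, which is proved in Section \ref{s4}.

\begin{prop}\label{flat}
Let $(\mu,\kappa)$ be admissible and $\vartheta\ge0$. Let $O_1,\dots,O_n$ be open sets and let $\P_1,\dots,\P_n\le e^{(\log R)^2}\P$ be probability measures, with expectations $\E_i$. Assume that
\begin{itemize}
\item[(a)] for each $z\in\Z^d$, we have $Q_4(z)\subset O_i$ for all but at most $\vartheta n$ indices $i$;
\item[(b)] $\frac1n\sum_i\E_i[f_{O_i}(x,y)]\ge p\cdot(y-x)-1$ for all $x,y\in\Z^d\cap\oQ_R$.
\end{itemize}
Then, with probability at least $1-R^{2d+1}e^{-(\log R)^2}$, there is a $(\mu,\ep)$-flat subsolution in $Q_R$, where
$$
\ep=e^{C\lambda(R)}(\kappa R)^{-1/2}+C\vartheta .
$$
\end{prop}

One special case will be used twice. Suppose that, for some $\delta$,
\begin{equation}\label{input}
\P\big[-\delta v^\delta\le\mu\ \text{ in } Q_{2R}\big]\ge1-R^{-2}.
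\end{equation}
Then the proposition applies with $n=1$, $O_1=\R^d$, $\vartheta=0$, and $\P_1$ equal to $\P$ conditioned on this event. Indeed, on the event, $p\cdot x+v^\delta$ is a competitor for $f_{O_1}$. The variable $v^\delta(y)-v^\delta(x)$ has mean zero and is bounded by $CR$, so its conditional mean is at least $-C/R\ge-1$.

Flat subsolutions can be glued. Fix a smooth $\phi\ge0$, compactly supported in $Q_1$, whose translates by $\frac12\Z^d$ sum to $1$. Let $\phi_z=\phi((\cdot-z)/R)$ for $z\in\frac R2\Z^d$.

\begin{lem}\label{glue}
Let $1/R\le\ep\le C$, and let $v_z$ be $(\mu,\ep)$-flat in $Q_R(z)$ for each $z\in\frac R2\Z^d$ whose cube meets an open set $O$. Then $\chi=\sum_z\phi_z\,(v_z-p\cdot x)$ satisfies
$$
|\chi|\le\ep R,\qquad |D\chi|\le C,\qquad\cH[p\cdot x+\chi]\le\mu+C\ep\qquad\text{in } O.
$$
The same is true for $\cH_L$.
\end{lem}

\begin{proof}
We have $p+D\chi=\sum\phi_zDv_z+O(\ep)$ and $D^2\chi=\sum\phi_zD^2v_z+O(1/R)$. The claim follows from the convexity and local Lipschitz continuity of the Hamiltonian.
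\end{proof}

The two media are related through their local laws.

\begin{lem}\label{law}
Let $\eta L\ge r_0$. In any closed cube $Q$ of side at most $L/2$, the pair $(A_L,H_L)$ has the same law as $\big((1-\zeta_L)A,\ (1-\zeta_L)H+\zeta_LH_0\big)$.
\end{lem}

\begin{proof}
The set $Q\cap\{\zeta_L<1\}$ is covered by the sets $V_z=Q\cap Q_{(1-\eta)L}(Lz)$, $z\in\Z^d$. The second pair is built from the restrictions of $(A,H)$ to the sets $V_z$. The first is built in the same way from the restrictions to the sets $V_z-Lz$. The $V_z$ are at mutual distance at least $\eta L\ge r_0$, and the $V_z-Lz$ are at mutual distance at least $L/2\ge r_0$. So both families of restrictions are independent, and they have the same marginals by stationarity.
\end{proof}

In the next two lemmas, $R=L/8$ and $(\mu,\kappa)$ is admissible at scale $R$.

\subsection*{The upper bound}

\begin{lem}\label{upper}
If $\mu>\oH(p)$, then
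$$
\P\big[\oH_L(p)>\mu+e^{C\lambda(L)}(\kappa L)^{-1/2}\big]\le L^Ce^{-(\log R)^2}.
$$
\end{lem}

\begin{proof}
Take $M=C_2(1+|p|)$. By (F2), \eqref{input} holds for small $\delta$. So the conclusion of Proposition \ref{flat} holds with $\vartheta=0$, and by stationarity it holds in every cube $Q_R(z)$.

By \eqref{H0}, a flat subsolution satisfies $H_0(Dv)<\mu$. It is therefore also flat for the operator $(1-\zeta_L)\cH+\zeta_LH_0$. By Lemma \ref{law}, the operator $\cH_L$ has a flat subsolution in $Q_R(z)$ with at least the probability given by the proposition.

There are $16^d$ points $z\in\frac R2\Z^d$ modulo $L\Z^d$. Outside an event of the stated probability, we can thus choose flat subsolutions $v_z$ for $\cH_L$ in all the cubes, with the functions $v_z-p\cdot x$ repeated periodically. Lemma \ref{glue} gives a periodic $\chi\in C^2$ with $\cH_L[p\cdot x+\chi]\le\mu+C\ep$. Testing the equation for $\chi_L$ at a minimum point of $\chi_L-\chi$, we get $\oH_L(p)\le\mu+C\ep$.
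\end{proof}

\subsection*{The lower bound}

\begin{lem}\label{lower}
If $\P[\oH_L(p)\le\mu]\ge e^{-(\log R)^2}$, then
$$
\oH(p)\le\mu+e^{C\lambda(L)}(\kappa L)^{-1/2}+C\eta .
$$
\end{lem}

\begin{proof}
Take $M=M_0$ and $\mathcal A=\{\oH_L(p)\le\mu\}$.

\emph{From the periodic medium to the random one.}
For $\xi\in\{0,\dots,L-1\}^d$, let $O_\xi=Q_{(1-2\eta)L}+L\Z^d-\xi$. These sets satisfy (a) with $\vartheta=C\eta$. By Lemma \ref{law} and stationarity, the translate of $(A_L,H_L)$ by $\xi$, restricted to $O_\xi\cap Q_{2R}$, has the same law as the restriction of $(A,H)$.

Conditioning on $\mathcal A$ multiplies this law by a density bounded by $1/\P[\mathcal A]$. Let $\P_\xi$ be $\P$ multiplied by the same density, evaluated at the restriction of $(A,H)$. Then
$$
\E_\xi[f_{O_\xi}(x,y)]=\E[f^L_\xi(x,y)\mid\mathcal A],
$$
where $f^L_\xi$ is $f_{O_\xi}$ computed for the translated periodic coefficients. On $\mathcal A$ we have
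$$
f^L_\xi(x,y)\ge p\cdot(y-x)+\chi_L(y+\xi)-\chi_L(x+\xi).
$$
For $x,y\in\Z^d$ the last two terms cancel when summed over $\xi$, and (b) follows. So the conclusion of Proposition \ref{flat} holds with $\ep_0=e^{C\lambda(R)}(\kappa R)^{-1/2}+C\eta$.

\emph{From one scale to the next.}
Let $S\ge R$ and $S^{-1/2}\le\ep\le C$. Suppose that a $(\mu',\ep)$-flat subsolution exists in $Q_S$ with probability at least $1-S^{2d+1}e^{-(\log S)^2}$. By a union bound and Lemma \ref{glue}, with probability at least $1-(2S)^{-2}$ there is $\chi\in C^2$ such that
$$
|\chi|\le\ep S,\qquad|D\chi|\le C,\qquad \cH[p\cdot x+\chi]\le\mu'+C\ep\qquad\text{in }\oQ_{S^2}.
$$
Let $\delta=1/S$ and $x_0\in Q_{4S}$, and let $x_1$ minimize
$$
v^\delta(x)-\chi(x)+\ep\sqrt{1+|x-x_0|^2}
$$
over $\oQ_{S^2}$. The point $x_1$ is interior, because $|v^\delta|+|\chi|\le CS$ while $\ep S^2\ge S^{3/2}$. The equation for $v^\delta$ gives $-\delta v^\delta(x_1)\le\mu'+C\ep$, and minimality gives $v^\delta(x_0)\ge v^\delta(x_1)-2\ep S$. Hence
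\begin{equation}\label{next}
\P\big[-\delta v^\delta\le\mu'+C\ep\ \text{ in } Q_{4S}\big]\ge1-(2S)^{-2},
\end{equation}
which is \eqref{input} at scale $2S$.

\emph{Iteration.}
Set $S_j=2^jR$, and $\ep_j=e^{C\lambda(S_j)}(\kappa S_j)^{-1/2}$ for $j\ge1$. Define $\mu_0=\mu$ and $\mu_{j+1}=\mu_j+C\ep_j$. Since $\lambda(2S)-\lambda(S)\to0$ as $S\to\infty$, all the $\mu_j$ are at most $\mu+C\ep_0$. If some $\mu_j$ exceeds $\oH(p)$, the proof is complete. Otherwise each pair $(\mu_j,\kappa)$ is admissible at scale $S_j$. Alternating \eqref{next} and Proposition \ref{flat}, we obtain
$$
\P\big[-\delta v^\delta(0)\le\mu+C\ep_0\big]\to1\qquad\text{along }\delta=1/S_j .
$$
By (F2), $\oH(p)\le\mu+C\ep_0$.
\end{proof}

\subsection*{The full estimate}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p\in B_K$ and set
$$
s=\oH(p)-\mu_*,\qquad\kappa=\tfrac14\min\{1,\kappa_0+s+L^{-1/3}\},\qquad\theta=(\kappa L)^{-1/2}.
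$$
If $\kappa_0+s\ge L^{-1/3}$, then $\kappa\le(\kappa_0+s)/2$. Otherwise $\kappa\le L^{-1/3}/2\le\theta/2$. So $(\mu,\kappa)$ is admissible at scale $L/8$ whenever
$$
\mu_*+\tfrac12\max\{s,\theta\}\le\mu\le\oH(p)+1 .
$$

Lemma \ref{upper} with $\mu=\oH(p)+\theta$ gives the upper bound at $p$. For the lower bound, let $t\ge\theta$ be twice the error term in Lemma \ref{lower}. If $s<2t$, then $\mu_*\ge\oH(p)-2t$ and there is nothing to prove. If $s\ge2t$, the level $\mu=\oH(p)-t$ is admissible and violates the conclusion of Lemma \ref{lower}. Hence $\P[\oH_L(p)\le\oH(p)-t]<e^{-(\log R)^2}$.

Finally, take a union bound over a $1/L$-net of $B_K$, and use that $\oH_L$ and $\oH$ are Lipschitz in $B_K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{as}]
By the Borel--Cantelli lemma, $\max\{\oH_L,\mu_*\}\to\oH$ locally uniformly, almost surely. Suppose that $\oH_L(p_L)\le\mu<\mu_*$ along a subsequence, with $p_L$ bounded. The cubes $Q_{(1-2\eta_L)L}$ exhaust $\R^d$. So the functions $p_L\cdot x+\chi_L-\chi_L(0)$ converge, along a further subsequence, to a subsolution in $\R^d$ at level $\mu$. By (F3), this almost surely does not happen.
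\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
Here $\mu_*\le\oH(0)\le0$. By Theorem \ref{main} and the Borel--Cantelli lemma, it remains to bound $\oH_L$ from below.

In case (i), the corrector equation gives $\oH_L(p)\ge H(0,x,\omega)$ for all $x\in Q_{L/2}$. This cube contains $cL^d$ points at mutual distance at least $r_0$. So, almost surely, $\oH_L\ge-(L^{-d}\log^2L)^{1/\theta}$ for all large $L$.

In case (ii), $H\ge0$. The function $p\cdot x+\chi_L-8M_0|x|^2/L$ has a maximum at a point with $|x|\le L/8$. The equation at that point gives $\oH_L(p)\ge-C/L$.
\end{proof}

\section{The construction of flat subsolutions}\label{s4}

We state three tools, deduce Proposition \ref{flat} from them, and then prove the first two. The third is proved in Section \ref{s5}.

\subsection*{The tools}
The first is a one-sided version, for matrix diffusions, of the commutation lemma of Mitake and Tran \cite{MT}; see also \cite[Section 4]{CZ}.

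\begin{lem}\label{smooth}
For each $\theta>0$ there is $N_\theta$, independent of $\omega$, with the following property. Let $u$ be $M$-Lipschitz in $\R^d$ and satisfy $\cH[u]\le\mu$ in an open set $O$, where $|\mu|\le C$. Then there is a smooth $\tilde u$ with $|\tilde u-u|\le1$, $|D\tilde u|\le M$ and $|D^2\tilde u|\le N_\theta$, such that $\cH[\tilde u](x)\le\mu+\theta$ whenever $x+\overline B_1\subset O$.
\end{lem}

Let $U\subset\Z^d$ be finite and $\ell\ge1$. A \emph{gauge} on $U$ is a pair $(\Psi,G)$, where $G$ is a nonnegative measure on $U$ and $\Psi$ is a nonnegative, monotone and subadditive set function with
$$
\Psi(E)\le\min\{G(E),\ \ell+\diam E\}\qquad\text{for all }E\subset U .
$$
Restrictions and averages of gauges are gauges. In this section, $(\mu,\kappa)$ is admissible and
$$
U=\{z\in\Z^d:\ \oQ_1(z)\cap\oQ_R\ne\emptyset\},\qquad\ell=\kappa^{-1}\log R .
$$
Fix $x,y\in\oQ_R$ and $\ep\ge C/R$. Let $\mathcal V=\{v\in C^2(\oQ_R):|Dv|\le2M\}$ and
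$$
F(\omega)=\sup\{v(y)-v(x):\ v\in\mathcal V,\ \cH_\omega[v]<\mu+\ep\text{ in }\oQ_R\}.
$$
This is a lower semicontinuous function of the coefficients. The second tool bounds what can be gained by violating the equation in some of the unit cells.

\begin{lem}\label{repair}
For each $\omega$ satisfying \eqref{floor}, there is a gauge $(\Psi,G)$ on $U$ with the following property. Let $E\subset U$, and let $u$ be smooth and $M$-Lipschitz in $\R^d$ with $\cH_\omega[u]\le\mu+1/R$ in $\oQ_R\setminus\bigcup_{z\in E}\oQ_1(z)$. Then
$$
u(y)-u(x)\le F(\omega)+C+C\Psi(E)-c\,\ep\,G(U).
$$
\end{lem}

For the third tool, let $P$ be the law of a random field on $U$ taking finitely many values. We call $P$ \emph{$n_0$-dependent} if the restrictions of the field to any two sets at distance greater than the integer $n_0$ are independent. Suppose that a gauge $(\Psi_\sigma,G_\sigma)$ is attached to each configuration $\sigma$. For probability measures $\nu,\nu'$ on configurations, let
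$$
\mathcal T(\nu,\nu')=\min\E\,\Psi_X(\{z:X_z\ne Y_z\}),
$$
where the minimum is over all couplings of $X\sim\nu$ and $Y\sim\nu'$.

\begin{thm}\label{transport}
There is $C=C(d,n_0)$ such that the following holds for $R\ge C$ and $1\le\ell\le R^2$. Let $U\subset\Z^d$ lie in a lattice cube with at most $2R$ points on each side, and let $P$ be $n_0$-dependent. If $\nu,\nu'\le e^{(\log R)^2}P$, then
$$
\mathcal T(\nu,\nu')\le e^{C\lambda(R)}\int\sqrt{\ell\,G_\sigma(U)}\,d\nu(\sigma)+1 .
$$
\end{thm}

\subsection*{The proof of Proposition \ref{flat}}
Let $\Lambda\ge\log R$ be the factor $e^{C\lambda(R)}$ of Theorem \ref{transport} for $n_0=\lceil r_0\rceil$. Take
$$
\ep=C'\big(\Lambda\sqrt{\ell/R}+\vartheta\big),
$$
where $C'$ is a large constant. It suffices to find a $(\mu,C\ep)$-flat subsolution.

\emph{Reduction to a finite field.}
Let $N_\theta$ be given by Lemma \ref{smooth} with $\theta=1/(2R)$. The possible restrictions of $(A,H)$ to a unit cell and to $|q|\le M$ form a precompact set in the sup norm. Partition it into finitely many small Borel sets, and let $X_z(\omega)$ be the class of the restriction to $\oQ_1(z)$. We choose the classes so small that $X_z(\omega)=X_z(\omega')$ implies
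$$
|\cH_\omega[u]-\cH_{\omega'}[u]|\le\frac1{2R}\ \text{ in }\oQ_1(z)\qquad\text{whenever }|Du|\le M,\ |D^2u|\le N_\theta .
$$
The law $P$ of $X=(X_z)_{z\in U}$ is $n_0$-dependent.

\emph{One pair of points.}
Fix $x,y\in\Z^d\cap\oQ_R$ and let $\mathcal B=\{F<p\cdot(y-x)-\ep R\}$. We claim that
\begin{equation}\label{pair}
\P[\mathcal B]<e^{-(\log R)^2}.
\end{equation}
Suppose not. Let $\nu$ be the law of $X$ under $\P[\,\cdot\mid\mathcal B]$, and let $\nu_i'$ be its law under $\P_i$. For each $\sigma$ in the support of $\nu$, choose $\omega_\sigma\in\mathcal B$ satisfying \eqref{floor} with $X(\omega_\sigma)=\sigma$. Let $(\Psi_\sigma,G_\sigma)$ be its gauge from Lemma \ref{repair}. The other configurations receive the zero gauge.

Put $Z_i=\{z\in U:Q_4(z)\not\subset O_i\}$. Let $X(\omega')=\sigma'$, and let $u$ be a competitor for $f_{O_i}(x,y)$ in the medium $\omega'$. Its regularization from Lemma \ref{smooth} satisfies $\cH_{\omega_\sigma}[\tilde u]\le\mu+1/R$ in every cell $\oQ_1(z)$ with $z\in U\setminus Z_i$ and $\sigma_z=\sigma_z'$. Lemma \ref{repair} therefore gives
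$$
f_{O_i}(x,y;\omega')\le F(\omega_\sigma)+C+C\Psi_\sigma(\{\sigma\ne\sigma'\})+CG_\sigma(Z_i)-c\,\ep\,G_\sigma(U).
$$
The right side depends on $\omega'$ only through $\sigma'$. Integrate against an optimal coupling of $\nu$ and $\nu_i'$, and average over $i$. By (a), (b), Theorem \ref{transport} and the definition of $\mathcal B$,
$$
\ep R\le C+\int\Big(C\Lambda\sqrt{\ell\,G_\sigma(U)}+(C\vartheta-c\ep)G_\sigma(U)\Big)d\nu\le C+\frac{C\Lambda^2\ell}{\ep}.
$$
This is false for large $C'$, and \eqref{pair} follows.

\emph{All pairs at once.}
Let $\Gamma=\Z^d\cap\oQ_R$. By \eqref{pair}, with the stated probability there is, for all $x,y\in\Gamma$, a function $v_{xy}\in\mathcal V$ with
$$
\cH[v_{xy}]<\mu+\ep,\qquad v_{xy}(x)=p\cdot x,\qquad v_{xy}(y)\ge p\cdot y-2\ep R .
$$
We combine these by exponential sums. For finitely many $u_i\in\mathcal V$ and $t\ne0$, the function $u=t^{-1}\log\sum_ie^{tu_i}$ satisfies
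$$
Du=\sum\pi_iDu_i,\qquad D^2u=\sum\pi_iD^2u_i+t\sum\pi_i(Du_i-Du)\otimes(Du_i-Du),
$$
with weights $\pi_i=e^{t(u_i-u)}$ summing to $1$. So $u\in\mathcal V$, and $\cH[u]\le\max_i\cH[u_i]+C\max\{-t,0\}$. Define
$$
v_x=\log\sum_{y\in\Gamma}e^{v_{xy}},\qquad v=-\sqrt R\,\log\sum_{x\in\Gamma}e^{-v_x/\sqrt R}.
$$
Then $v\in\mathcal V$ and $\cH[v]<\mu+\ep+CR^{-1/2}$. For $z\in\Gamma$,
\begin{align*}
v(z)&\le v_z(z)\le p\cdot z+C\log R,\\
v(z)&\ge\min_xv_{xz}(z)-C\sqrt R\log R\ge p\cdot z-C\ep R .
\end{align*}
Since $v$ is Lipschitz, it is $(\mu,C\ep)$-flat. \qed

\subsection*{The proofs of the two lemmas}

\begin{proof}[Proof of Lemma \ref{smooth}]
For small $a>0$, let $u^a(x)=\sup_y\,(u(y)-|x-y|^2/2a)$. This function is $M$-Lipschitz and within $Ca$ of $u$, and $\mathcal N=D^2u^a+a^{-1}I_d$ is a nonnegative matrix-valued measure.

Suppose that a smooth $\varphi$ touches $u^a$ from above at a point $x$ at distance more than $1/2$ from $\R^d\setminus O$. Let $y$ realize the supremum, so that $|x-y|\le2Ma$. The theorem on sums \cite[Theorem 3.2]{CIL} gives $(D\varphi(x),Y)\in\overline J^{2,+}u(y)$ with
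$$
\tr(A(y)Y)\le\tr(A(x)D^2\varphi(x))+\tfrac3a|\Sigma(x)-\Sigma(y)|^2 .
$$
So $\cH[u^a]\le\mu+Ca$ in this region. By Alexandrov's theorem the inequality holds almost everywhere. The singular part of $\mathcal N$ is nonnegative, and hence, as measures,
\begin{equation}\label{meas}
\tr(A\,\mathcal N)\ge H(Du^a,\cdot)-\mu-Ca+a^{-1}\tr A .
\end{equation}

Let $\tilde u=u^a*\varrho_h$ with $h=a^4$. If $Y\ge0$ and $|x-y|\le h$, Young's inequality gives
$$
\tr(A(x)Y)=|Y^{1/2}\Sigma(x)|^2\ge(1-\sqrt h)\tr(A(y)Y)-Ch^{3/2}\tr Y .
$$
We integrate this with $Y=\varrho_h(x-y)\,\mathcal N(dy)$. The last term contributes at most $C\sqrt h$, because $(\tr\mathcal N)*\varrho_h=\Delta\tilde u+d/a\le C/h$. The right side of \eqref{meas} is bounded by $C/a$. Using \eqref{meas}, \eqref{hyp} and Jensen's inequality, we find
$$
\tr(A(x)D^2\tilde u(x))\ge H(D\tilde u(x),x)-\mu-Ca-C\sqrt h/a .
$$
Thus $\cH[\tilde u]\le\mu+Ca$, and $|D^2\tilde u|\le C/h$. It remains to choose $a$ small.
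\end{proof}

\begin{proof}[Proof of Lemma \ref{repair}]
By Lemma \ref{smooth}, we may replace $w$ in \eqref{floor} by a smooth $M$-Lipschitz function with $\cH[w]\le\mu_*+1/R$.

\emph{The gauge.}
Consider the pairs $(t,g)\in\R\times C(\oQ_R)$ such that $t<v(y)-v(x)$ and $g>\cH[v]-\mu-\ep$ for some $v\in\mathcal V$. They form an open convex set. This set does not contain $(F,0)$ but, thanks to $w$, it contains $(t,0)$ for some $t$. By the Hahn--Banach theorem there is a finite measure $m\ge0$ on $\oQ_R$, the analogue of a Mather measure, such that
\begin{equation}\label{dual}
v(y)-v(x)\le F+\int(\cH[v]-\mu-\ep)\,dm\qquad\text{for all }v\in\mathcal V .
\end{equation}
For $E\subset U$, write $E^+=\bigcup_{z\in E}\oQ_3(z)$. Set $G(\{z\})=m(\oQ_3(z))$ and
$$
\Psi(E)=\min\Big\{G\Big(E\setminus\bigcup_iE_i\Big)+\sum_i(\ell+\diam E_i)\Big\},
$$
where the minimum is over all finite, possibly empty, families of nonempty sets $E_i\subset U$. Then $(\Psi,G)$ is a gauge, $m(E^+)\le G(E)$, and $G(U)\le4^dm(\oQ_R)$. Given $E$ and $u$, we fix an optimal family $(E_i)$ and modify $u$ twice.

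\emph{Making the violation bounded.}
Take a smooth $\xi:\R^d\to[0,1]$ which equals $1$ on the cells $\oQ_1(z)$, $z\in E$, is supported in $E^+$, and has bounded first and second derivatives. Let
$$
\hat u=(1-\xi)u+\xi\,(u*\varrho_h),
$$
where $h=h(d)\le1$ satisfies $h|D\xi|\le1$. Then $|\hat u-u|\le M$, $|D\hat u|\le2M$ and $|D^2\hat u-(1-\xi)D^2u|\le C$. Where $\xi<1$ we have $-\tr(AD^2u)\le C$. Therefore
$$
\cH[\hat u]\le\mu+1/R+C\,\mathbf 1_{E^+}\qquad\text{in }\oQ_R .
$$

\emph{Removing the violation near the sets $E_i$.}
Let $\rho=w-\hat u$. Choose a constant $c_1\in(0,1]$ with $c_1AD\rho\cdot D\rho\le1$, and put $\beta=c_1\kappa$. Each $\rho(E_i^+)$ lies in an interval $[t_i-l_i,t_i+l_i]$ with $l_i\le C(1+\diam E_i)$. Define
$$
g(t)=R\sum_i\exp\Big(\beta\big(l_i+1-\sqrt{1+(t-t_i)^2}\big)\Big),\qquad\psi=\frac g{1+g}.
$$
Since $|g'|\le\beta g$, we have $|\psi'|\le\beta\psi(1-\psi)$. Moreover $1-\psi(\rho)\le1/R$ on each $E_i^+$, and
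$$
\int_\R\psi\le2\sum_i\Big(l_i+1+\frac{1+\log R}\beta\Big)\le C\sum_i(\ell+\diam E_i).
$$

Let $\Phi'=\psi$ and $v=\hat u+\Phi(\rho)$. Below, $\psi$ and $\psi'$ are evaluated at $\rho$. Then $Dv=(1-\psi)D\hat u+\psi Dw$, so $v\in\mathcal V$. By \eqref{k0},
$$
\cH[v]\le(1-\psi)\cH[\hat u]+\psi\cH[w]-\big(\psi'+\kappa_0\psi(1-\psi)\big)AD\rho\cdot D\rho .
$$
Admissibility gives $\beta-\kappa_0\le c_1(\mu-\mu_*)$, so the last term, including its sign, is at most $(\mu-\mu_*)\psi$. It is absorbed by the gap between the level of $w$ and $\mu$. Hence
$$
\cH[v]\le\mu+\frac1R+C(1-\psi)\mathbf 1_{E^+}\le\mu+\frac CR+C\,\mathbf 1_{(E\setminus\bigcup_iE_i)^+}.
$$
Finally, $u(y)-u(x)\le v(y)-v(x)+2M+\int_\R\psi$. Inserting $v$ in \eqref{dual} and using $\ep\ge C/R$ completes the proof.
\end{proof}

\section{The transport inequality}\label{s5}

We prove Theorem \ref{transport}. At each scale we give up a set of thin walls, which makes the remaining blocks independent. We then couple the blocks one after another, as in \cite{Ma}, and repeat the construction inside those that disagree.

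Fix an integer $b\ge2$ and $k\ge1$. We show by induction on $j$ that, if $U$ lies in a lattice cube with $b^j$ points on each side, then for all $n_0$-dependent $P$, all gauges, all $N\ge1$ and all $\nu,\nu'\le NP$,
\begin{equation}\label{ind}
\mathcal T(\nu,\nu')\le a_j\int\sqrt{\ell\,G_\sigma(U)}\,d\nu+\beta_jNe^{-k}.
\end{equation}
Here $a_0=1$, $\beta_0=0$ and, with $C=C(d,n_0)$,
$$
a_j=C(b+\sqrt k\,a_{j-1}),\qquad\beta_j=C\log(2\ell b^j)\big(\ell+b^j+(b+1)^d\beta_{j-1}\big).
$$
For $j=0$ this follows from $\Psi_\sigma(U)\le\min\{G_\sigma(U),\ell\}$. Let $j\ge1$ and $r=b^j$.

\subsection*{Fixing the mass of the gauge}
If $G_\sigma(U)\le1$ or $G_\sigma(U)>\ell r^2$, then $\Psi_\sigma(U)\le2\sqrt{\ell G_\sigma(U)}$, and any coupling will do. The other configurations fall into at most $C\log(2\ell r)$ classes of the form $g/2<G_\sigma(U)\le g$, with $g\le2\ell r^2$.

The function $\mathcal T(\cdot,\nu')$ is convex. If a class has $\nu$-mass $t$, then $\nu$ conditioned on it is bounded by $(N/t)P$, and the factor $1/t$ cancels against the weight $t$ of the class. It is therefore enough to prove
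\begin{equation}\label{class}
\mathcal T(\nu,\nu')\le C(b+\sqrt k\,a_{j-1})\sqrt{\ell g}+\big(\ell+r+2(b+1)^d\beta_{j-1}\big)Ne^{-k}
\end{equation}
when $G_\sigma(U)\le g\le2\ell r^2$ on the support of $\nu$. Since $\Psi_\sigma\le\ell+r$, we may also assume $N\le e^k$.

\subsection*{The walls}
For $t\in\{1,\dots,r/b\}$, let $W_t$ be the set of $z\in U$ having a coordinate congruent modulo $r/b$ to one of $t+1,\dots,t+n_0$. Each site belongs to at most $dn_0$ of these sets. So one of them, which we call $W$, satisfies
\begin{equation}\label{wall}
\int G_\sigma(W)\,d\nu\le\frac{dn_0\,b\,g}{r}\le Cb\sqrt{\ell g}.
\end{equation}
The set $U\setminus W$ splits into $n\le(b+1)^d$ blocks $U_1,\dots,U_n$ at mutual distance greater than $n_0$. Each lies in a lattice cube with $r/b$ points on each side. Under $P$, the restrictions to the blocks are independent, with laws $P_i$.

\subsection*{The coupling}
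We construct the restrictions $X^i,Y^i$ to $U_i$ successively. Given $X^{<i}$ and $Y^{<i}$, let $\nu_i$ be the law of block $i$ under $\nu(\cdot\mid X^{<i})$, and let $\nu_i'$ be its law under $\nu'(\cdot\mid Y^{<i})$. Then $\nu_i,\nu_i'\le N_iP_i$, where
$$
N_i=N\,\frac{P(X^{<i})}{\nu(X^{<i})}+N\,\frac{P(Y^{<i})}{\nu'(Y^{<i})},\qquad\E N_i\le2N .
$$
To a configuration $\sigma$ on $U_i$ attach the gauge $(\Psi^i_\sigma,G^i_\sigma)$ obtained by restricting the original gauges to $U_i$ and averaging them under $\nu(\cdot\mid X^{<i},X^i=\sigma)$.

On the common part $\min\{\nu_i,\nu_i'\}$ we take $X^i=Y^i$. The remainders $(\nu_i-\nu_i')_+$ and $(\nu_i'-\nu_i)_+$ have the same mass $t_i$. If $t_i>0$, their normalizations are bounded by $(N_i/t_i)P_i$, and we couple them by the induction hypothesis for these gauges. After the last block, we complete $X$ and $Y$ on $W$, conditionally independently, according to $\nu(\cdot\mid X^{\le n})$ and $\nu'(\cdot\mid Y^{\le n})$.

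By construction $X\sim\nu$ and $Y\sim\nu'$, and the law of $X$ given $(X^{\le i},Y^{\le i})$ is $\nu(\cdot\mid X^{\le i})$. Thus, with $\Delta=\{z:X_z\ne Y_z\}$,
\begin{align*}
\E\big[\Psi_X(\Delta\cap U_i)\mid X^{<i},Y^{<i}\big]
&\le a_{j-1}\int\sqrt{\ell\,G^i_\sigma(U_i)}\,d(\nu_i-\nu_i')_++\beta_{j-1}N_ie^{-k}\\
&\le a_{j-1}\,h_i\,\big(\ell\,\E[G_X(U_i)\mid X^{<i}]\big)^{1/2}+\beta_{j-1}N_ie^{-k}.
\end{align*}
The second line is the Cauchy--Schwarz inequality, with
$$
h_i^2=\sum_\sigma\frac{(\nu_i(\sigma)-\nu_i'(\sigma))_+^2}{\nu_i(\sigma)}\le4\sum_\sigma\Big(\sqrt{\nu_i(\sigma)}-\sqrt{\nu_i'(\sigma)}\Big)^2 .
$$
The squared Hellinger distance is at most the relative entropy, so
$$
h_i^2\le8\Ent(\nu_i|P_i)+8\Ent(\nu_i'|P_i).
$$
By the chain rule for entropy, $\E\sum_ih_i^2\le16\log N\le16k$. Summing over $i$ and applying the Cauchy--Schwarz inequality again,
$$
\sum_i\E\,\Psi_X(\Delta\cap U_i)\le4a_{j-1}\sqrt{k\ell g}+2n\beta_{j-1}Ne^{-k}.
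$$
Together with \eqref{wall} and the subadditivity of $\Psi_X$, this gives \eqref{class}, and hence \eqref{ind}.

\subsection*{The choice of the constants}
Take
$$
k=2(\log R)^2,\qquad J=\big\lceil\sqrt{\log R/\log\log R}\,\big\rceil,\qquad b=\big\lceil(2R)^{1/J}\big\rceil .
$$
The recursions give $a_J\le b(C\sqrt k)^J\le e^{C\lambda(R)}$. Since $(b+1)^J\le 2\cdot3^JR$ and $(C\log R)^J=R^{o(1)}$, they also give $\beta_J\le R^C$. With $N=e^{(\log R)^2}$, the last term of \eqref{ind} is at most $1$ for large $R$. \qed

\section{The examples}\label{s6}

We prove the three parts of Proposition \ref{sharp}.

\subsection*{The exponent}
Let $\Pi$ be a Poisson process on $\R$ of unit intensity, $V=-\min\{1,\dist(\cdot,\Pi)\}$ and $H=p^2+V$. Then $\mu_*\le0$. For $p=\E\sqrt{1-V(0)}$, the function $\int_0^x\sqrt{1-V}-px$ is a sublinear corrector, so $\oH(p)=1$.

For $\mu\in[1/2,2]$, let $q_L(x,\mu)$ be the positive root of $H_L(q,x)=\mu$. If $\int_{Q_L}q_L(x,\mu)\,dx=pL$, then $\oH_L(p)=\mu$. The root is bounded, and in $Q_L$ it equals $\sqrt{\mu-V}$ outside a set of length $2r_0$. By the law of large numbers, for large $L$ this equation has a solution $\mu=\oH_L(p)$, which tends to $1$, and
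$$
\frac1L\int_{Q_L}\sqrt{\oH_L(p)-V}\,dx=p+O(1/L).
$$
We expand around $\mu=1$ and apply the central limit theorem to the finitely dependent process $\sqrt{1-V}$. Its asymptotic variance is positive, because its covariances are nonnegative by Harris's inequality and positive near $0$. This proves (i).

\subsection*{The layer}
Let $H=|p|^2$. Consider a function $u(x_1)$ with $u'=2$ where $\dist(x_1,L/2+L\Z)\le\eta L/2$, and $u'=(1-2\eta)/(1-\eta)$ elsewhere. Then $u-x_1$ is $L$-periodic. On the first set $\zeta_L=1$, and \eqref{H0} gives $H_0(q)\le0$ for $|q|\le2$. So $H_L(Du,x)\le(1-\eta)^2\le1-\eta$ almost everywhere, which proves (ii).

\subsection*{Ergodic media}
Choose numbers $L_n\ge4^nL_{n-1}$, $n\ge3$, such that the $1/L_n$ are rationally independent and $\eta_L\le4^{-n}$ for $L\ge L_n$. Let $h_n=2^{-n}L_n$. Let the points $z^n$ be independent and uniform in the tori $\R^d/L_n\Z^d$. The translation action on the product of these tori is ergodic. Define
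$$
\psi_n=\big(h_n-\dist(\cdot,z^n+L_n\Z^d)\big)_+,\quad\psi=\big(\sup_n\psi_n\big)*\varrho_1,\quad H=|p-D\psi(x)|^2 .
$$
By the Borel--Cantelli lemma, almost surely, for all large $n$,
\begin{equation}\label{bc}
\psi_m=0\ \text{ in } Q_{5L_n}\ \text{ for all } m>n,\qquad\dist(2z^n_1,L_n\Z)\ge3h_n .
\end{equation}
In particular $\psi$ is finite, $|D\psi|\le1$ and $|D^2\psi|\le C$, so \eqref{hyp} holds. Being stationary and Lipschitz, $\psi$ is almost surely sublinear at infinity. It is therefore a corrector for $p=0$, and $\oH(0)=0$.

For large $n$, choose $z\in z^n+L_n\Z^d$ with $L_n\le z_1<2L_n$ and $|z_i|\le L_n/2$ for $i\ge2$. Let $L=\lfloor2z_1\rfloor$, so that $\eta_LL=o(h_n)$, and set
$$
a^\pm=\big(\pm(\tfrac12-2\eta_L)L,\ z_2,\dots,z_d\big),\qquad b^\pm=a^\pm+h_ne_2 .
$$
By \eqref{bc}, and since $h_{n-1}=o(h_n)$, we have $\psi(a^+)=h_n+o(h_n)$, while $\psi=o(h_n)$ at $a^-$, $b^+$ and $b^-$. The corrector $\chi_L$ for $p=0$ is periodic and uniformly Lipschitz. So $\chi_L(a^+)-\chi_L(a^-)$ and $\chi_L(b^+)-\chi_L(b^-)$ are $o(h_n)$. For $g=\chi_L-\psi$, it follows that
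$$
\big(g(b^+)-g(a^+)\big)-\big(g(b^-)-g(a^-)\big)=h_n+o(h_n).
$$
Both segments $[a^\pm,b^\pm]$ lie in $Q_{(1-2\eta_L)L}$, where $|Dg|^2\le\oH_L(0)$. Hence $2\sqrt{\oH_L(0)}\ge1-o(1)$ along these values of $L$, which proves (iii). \qed

\end{document}
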